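\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
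\DeclareMathOperator{\Tor}{Tor}

\title{Invariant Filters in the Dowling Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every filter in the Dowling lattice that is invariant under the wreath
product determines a simplicial complex of compositions. We show that the
filter is homotopy equivalent to a wedge of suspended links of this complex,
indexed by colored permutations. The filter is Cohen--Macaulay exactly when
the complex is, and it is shellable whenever the complex is. The character of
the wreath product on each homology group is expressed in terms of the same
links, as is the character of the full symmetric group for an invariant filter
in the partition lattice. In particular, the extended $r$-divisible Dowling
lattice is $EL$-shellable and its M\"obius function counts colored
permutations with descent set $\{r,2r,\ldots,mr\}$. This answers questions of
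Ehrenborg and Readdy.
\end{abstract}

\section{Introduction}

Stanley~\cite{Stanley} found that the M\"obius function of the $r$-divisible
partition lattice counts permutations with a periodic descent set. Calderbank,
Hanlon and Robinson~\cite{CHR} computed the representation behind this number,
and Wachs~\cite{Wachs} gave an $EL$-labeling. Ehrenborg and Readdy~\cite{ER}
placed the lattice in a family of filters $D_m^{(r,k)}$ of the Dowling lattice
of a finite group $G$. For trivial $G$ they proved that the M\"obius function
is a descent set statistic and that the poset is $EL$-shellable. For general
$G$ they asked for a permutation interpretation, for a shelling, and for the
action of the wreath product on homology. In~\cite{ER2} they raised similar
questions for all filters of pointed set partitions defined by block sizes,
and conjectured shellability for those generated by a knapsack partition.

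For trivial $G$ much is now known. Ehrenborg and Jung~\cite{EJ} found the
homotopy type and homology representation in the knapsack case, and
Miller~\cite{Miller} carried their method of pointed complexes over to
reflection groups. Ehrenborg and Hedmark~\cite{EH} described the homotopy type
of a general block size filter in the partition lattice $\Pi_n$, and its
homology as a module for the subgroup $\Sn_{n-1}$. For nontrivial $G$ the
results concern particular filters. Hanlon~\cite{Hanlon} computed the homology
character of the whole Dowling lattice. Henderson~\cite{Henderson} gave a
recursive atom ordering and a character formula for $D_m^{(r,k)}$ when $k<r$,
and Koonin~\cite{Koonin} gave recursive atom orderings for some further posets
when $G$ is cyclic.

Here we treat every finite group $G$ and every filter $F$ that is invariant
under $G\wr\Sn_n$. All the results are stated in terms of a simplicial complex
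$\Delta$ on at most $n$ vertices, which records the allowed block sizes and
does not depend on $G$. It is defined in Section~\ref{sec:filters}.

In Section~\ref{sec:homotopy} we determine the homotopy type of $F$
(Theorem~\ref{thm:homotopy}), extending the Ehrenborg--Hedmark theorem to all
groups. The permutation interpretation requested in~\cite{ER} is the case where
$\Delta$ is a simplex. We also show that $F$ is Cohen--Macaulay if and only if
$\Delta$ is.

In Section~\ref{sec:shell} we prove that $F$ is shellable whenever $\Delta$ is,
with no purity assumption (Theorem~\ref{thm:shell}). The knapsack conjecture
follows. We also show that the converse is false. In Section~\ref{sec:EL} we
give an $EL$-labeling of $D_m^{(r,k)}\cup\{\hz\}$ for all $G$, $r$ and $k$.

In Section~\ref{sec:action} we compute the character of $G\wr\Sn_n$ on each
homology group of $F$ (Theorem~\ref{thm:char}). The homology may be spread over
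many degrees, so this character is not determined by the Hopf trace formula.
The same proof gives the action of the whole group $\Sn_n$ for every invariant
filter in $\Pi_n$. We close with some questions.

\section{Filters in the Dowling lattice}
\label{sec:filters}

Fix a finite group $G$ of order $s$ with identity $e$, and write
$[n]=\{1,\ldots,n\}$. A \emph{letter} $v^g$ has a \emph{value} $v\in[n]$ and a
\emph{color} $g\in G$. A \emph{colored set} is a set of letters with distinct
values. The group $G$ acts on colored sets by multiplying all colors on the
left. The orbit of a nonempty colored set is an \emph{enriched block}, and the
$s$ members of the orbit are its \emph{representatives}.

An element of the Dowling lattice $L_n$ consists of a \emph{zero block}
$Z\subseteq[n]$ and enriched blocks whose sets of values partition $[n]-Z$. One
moves up by uniting representatives of two enriched blocks, or by absorbing an
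enriched block into the zero block. This is a geometric lattice~\cite{Dowling}.
The elements below a given one form the product of the Dowling lattice on its
zero block and the partition lattices on its enriched blocks.

The group $G\wr\Sn_n$ acts by permuting values and multiplying colors on the
right. Its orbits on $L_n$ are the \emph{types} $(\lambda;b)$, where the integer
partition $\lambda$ lists the sizes of the enriched blocks and $b=|Z|$.
Throughout, $F$ is a nonempty filter (upper order ideal) of $L_n$ invariant
under this group. We write $\overline F=F-\{\ho\}$, and $\hz$ denotes a new
minimal element. Topological statements about a poset refer to its order
complex. For trivial $G$ we have $L_n\cong\Pi_{n+1}$, and the filters $F$ are
those studied in~\cite{ER2}.

For $S=\{t_1<\cdots<t_m\}\subseteq[n]$ put
\[
 c(S)=(t_1,\,t_2-t_1,\,\ldots,\,t_m-t_{m-1};\ n-t_m),\qquad c(\emptyset)=(\,;n).
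\]
Forgetting the order of the first $m$ entries gives a type. Let $\Delta$ be the
collection of those $S$ whose type occurs in $F$. Deleting an element of $S$
adds two adjacent entries of $c(S)$, so $\Delta$ is a simplicial complex. We
write $\lk S$ for the link of $S$ in $\Delta$.

A \emph{colored permutation} is a word $w=w_1\cdots w_n$ of letters with
distinct values. Cutting $w$ after each position in $S$ gives $|S|$ nonzero
\emph{pieces}, followed by a possibly empty \emph{zero piece}. They define an
element $x(w,S)$ of $L_n$, which lies in $F$ exactly when $S\in\Delta$. Every
element below $x(w,S)$ has the form $x(w',T)$ with $T\supseteq S$. In particular,
$x(w,S)$ is minimal in $F$ exactly when $S$ is a facet of $\Delta$.

\begin{example}\label{ex:main}
(a) Let $n=rm+k$ with $r\ge1$ and $k\geq0$. The filter $D_m^{(r,k)}$ consists of
the elements whose enriched blocks have sizes divisible by $r$ and whose zero
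block has size at least $k$. Here $\Delta$ is the simplex on
$\{r,2r,\ldots,mr\}$.

(b) A partition $\lambda$ is a \emph{knapsack partition} if distinct
submultisets of $\lambda$ have distinct sums. For the filter generated by the
type $(\lambda;b)$, the facets of $\Delta$ are the sets of partial sums of the
orderings of $\lambda$. Thus $\Delta$ is the order complex of the poset of
nonempty submultisets of $\lambda$.

(c) Let $\Gamma$ be any simplicial complex on $\{0,\ldots,N-1\}$ and let
$n=2^N-1$. Generate $F$ by the types with $\lambda=\{2^i:i\in\sigma\}$, for
$\sigma\in\Gamma$. By uniqueness of binary expansions, $\Delta$ is the
barycentric subdivision $\sd\Gamma$.
\end{example}

\section{Colored permutations and the homotopy type}
\label{sec:homotopy}

Order the letters, together with a symbol $\infty$, by
\[
 1^e<2^e<\cdots<n^e<\infty<n^{*}<\cdots<2^{*}<1^{*},
\]
where $v^*$ stands for the letters $v^g$ with $g\ne e$, in any fixed order. Set
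$w_{n+1}=\infty$ and $\Des(w)=\{i\in[n]:w_i>w_{i+1}\}$. Only the identity
$1^e\cdots n^e$ has no descents.

The \emph{leading letter} $\ell(A)$ of a nonempty colored set $A$ is its letter
of smallest value. Call $A$ \emph{normal} if $\ell(A)$ has color $e$; in that
case $\ell(A)$ is the least letter of $A$. A colored permutation is
\emph{admissible} if all its nonempty prefixes are normal. Equivalently, the
left-to-right minima of its values have color $e$. For $s=2$ the mirror image
of this condition indexes the Bj\"orner--Wachs basis for the homology of
$L_n$~\cite{BWbases}; see also~\cite{GW}.

\begin{theorem}\label{thm:homotopy}
For every invariant filter $F$,
\[
 \overline F\ \simeq\ \bigvee_w \Sigma^{|\Des(w)|}\lk\Des(w),
\]
where $w$ ranges over the admissible colored permutations with
$\Des(w)\in\Delta$.
\end{theorem}

Here $\Sigma$ denotes suspension, and $\Sigma^d\{\emptyset\}$ is the
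$(d-1)$-sphere. The identity contributes $\Delta$, and every other term is
attached to $\Delta$ at a vertex of $\Des(w)$.

We prove a version for every lower interval. Let $x\in F$ have zero block $Z$,
let $B_1,\ldots,B_m$ be the normal representatives of its enriched blocks, and
define $S$ by $c(S)=(|B_1|,\ldots,|B_m|;|Z|)$. Let $\cW_x$ be the set of words
$u_1\cdots u_mu_0$, where $u_j$ is an arrangement of $B_j$ beginning with
$\ell(B_j)$ and $u_0$ is an admissible colored permutation of $Z$. Put
$D(w)=\Des(w)-S$. Exactly one word in $\cW_x$ has $D(w)=\emptyset$.
Theorem~\ref{thm:homotopy} is the case $x=\ho$ of the following result.

\begin{proposition}\label{prop:interval}
We have $F_{<x}\simeq\bigvee_w\Sigma^{|D(w)|}\lk(S\cup D(w))$, where $w$ ranges
over the words in $\cW_x$ with $S\cup D(w)\in\Delta$.
\end{proposition}

\begin{proof}
We construct an auxiliary complex and then use two fiber theorems, following
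the plan of~\cite{EJ,EH}. Let $V$ be the poset, under inclusion, of the colored
sets that are prefixes of words in $\cW_x$ and have size outside $S\cup\{0\}$.
It is isomorphic to the ordinal sum of $V_1,\ldots,V_m,V_0$. Here $V_j$, for
$j\ge1$, consists of the proper subsets of $B_j$ containing $\ell(B_j)$, and
$V_0$ consists of the normal colored sets with values in $Z$. Let $K$ be the
complex of chains in $V$ whose set of sizes belongs to $\lk S$. Write
$\sigma(w,T)$ for the chain of prefixes of $w$ with sizes in $T$.

Let $\sigma$ be a chain in $V$ with set of sizes $T$. Consider the colored
permutations having the members of $\sigma$ and the sets $B_1\cup\cdots\cup B_j$
as prefixes. Exactly one of them, $w$, has $\Des(w)\subseteq S\cup T$: its pieces
are increasing and its zero piece has color $e$. It is the lexicographically
first of these words. Since the leading letter of a normal set is its least
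letter, $w$ belongs to $\cW_x$.

The map $\sigma(w,T)\mapsto x(w,S\cup T)$ is order-reversing from the nonempty
faces of $K$ to $F_{<x}$. Fix $y\in F_{<x}$. As $F$ is a filter, the faces with
image at least $y$ are all the chains in the subposet $V^y$ of those sets that
are unions of representatives of enriched blocks of $y$. This is the ordinal
sum of the corresponding subposets $V_j^y$. If $y$ splits $B_j$, then $V_j^y$
has a least element, namely the block containing $\ell(B_j)$. Otherwise $y$ has
an enriched block inside $Z$. Let $C$ be the normal representative of the one
with the smallest minimum value. A member $A$ of $V_0^y$ either contains $C$ or
uses no value of $C$, so $A\subseteq A\cup C\supseteq C$ contracts $V_0^y$. In
both cases one factor of the join $V^y$ is contractible, and hence so is $V^y$.
Quillen's fiber lemma~\cite{Quillen} gives $F_{<x}\simeq K$.

For $T\in\lk S$ let $K_T$ consist of the chains with sizes in $T$. Its facets are
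the $\sigma(w,T)$ with $w\in\cW_x$ and $D(w)\subseteq T$. Order them
lexicographically by $w$. By the second paragraph, a face $\sigma(w,T')$ lies
in an earlier facet exactly when $D(w)\not\subseteq T'$. This is a shelling, so
$K_T$ is a wedge of spheres of dimension $|T|-1$, one for each $w$ with $D(w)=T$.

The fiber theorem of Bj\"orner, Wachs and Welker~\cite{BWW} states the
following. Let $f:P\to Q$ be order-preserving, and suppose each
$f^{-1}(Q_{\le q})$ is $d_q$-connected, where $d_q=\dim f^{-1}(Q_{<q})$. Then $P$
is homotopy equivalent to $Q$ with the join $f^{-1}(Q_{\le q})*Q_{>q}$ attached
at each $q\in Q$. Apply this to the map sending a nonempty face of $K$ to its
set of sizes. The fiber $K_T$ is $(|T|-2)$-connected and $d_T=|T|-2$. The join
$K_T*\lk(S\cup T)$ is a wedge of copies of $\Sigma^{|T|}\lk(S\cup T)$, and the
result follows.
\end{proof}

Nonempty simplices are contractible, so Example~\ref{ex:main}(a) gives the
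following.

\begin{corollary}\label{cor:mobius}
Let $\beta$ be the number of admissible colored permutations of $[rm+k]$ with
descent set $\{r,2r,\ldots,mr\}$. Then $D_m^{(r,k)}-\{\ho\}$ is homotopy
equivalent to a wedge of $\beta$ spheres of dimension $m-1$, and
\[
 \mu\bigl(D_m^{(r,k)}\cup\{\hz\}\bigr)=(-1)^{m+1}\beta .
\]
\end{corollary}

For $s=1$ this is \cite[Theorem~5.4]{ER}, with the sign as given in~\cite{ER2}.
For $s=r=m=2$ and $k=0$ there are $17$ such permutations, and $17$ is the
coefficient of $x^4/4!$ in $\cosh(x)\cosh(2x)^{-1/2}$.

\begin{corollary}\label{cor:CM}
The poset $F\cup\{\hz\}$ is Cohen--Macaulay over a field if and only if
$\Delta$ is.
\end{corollary}

\begin{proof}
Intervals inside $F$ are geometric lattices, so only the open intervals
$(\hz,x)=F_{<x}$ matter. Such an interval has the same dimension as $\lk S$. If
$\Delta$ is Cohen--Macaulay, every term in Proposition~\ref{prop:interval} has
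homology only in that dimension. Conversely, $\lk S$ is one of the terms, and
every face $S$ of $\Delta$ arises from some $x$.
\end{proof}

\section{Shellability}
\label{sec:shell}

Shellability is meant in the nonpure sense of~\cite{BWnonpure}. An order of the
facets is a shelling if, for each facet $c$, every face of $c$ lying in an
earlier facet is contained in a codimension one face of $c$ lying in an earlier
facet. Cone points are irrelevant, so $F$, $\overline F$ and $F\cup\{\hz\}$ are
shellable together. All chains in this section contain $\ho$.

\begin{theorem}\label{thm:shell}
If $\Delta$ is shellable, then $F$ is shellable.
\end{theorem}

We cover $F$ by the posets $\{x(w,S):S\in\Delta\}$ and add them one at a time.
Similar coverings by Boolean sublattices appear in~\cite{Wachs,NS,Woodroofe}.

Give the zero piece the leading letter $\infty$. Suppose the cut $i\in S$
separates the piece $A$ of $(w,S)$ from the next piece $B$. Call $i$ an
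\emph{ascent} of $(w,S)$ if $\ell(A)<\ell(B)$. A word $w$ \emph{carries} the
chain $x_0<\cdots<x_l=\ho$ if $x_j=x(w,S_j)$ for some sets
$S_0\supset\cdots\supset S_l=\emptyset$. Put $S_{-1}=[n]$. We call $w$
\emph{standard} for the chain if, for $-1\le j<l$, every element of
$S_j-S_{j+1}$ is an ascent of $(w,S_j)$. For $j=-1$ this says
$\Des(w)\subseteq S_0$.

If the value $v$ is in position $p$ of $w$, let $\kappa_v=p$ when its color is
$e$, and $\kappa_v=2n+1-p$ otherwise. In this section colored permutations are
ordered lexicographically by $(\kappa_1,\ldots,\kappa_n)$, with ties broken
arbitrarily.

\begin{lemma}\label{lem:standard}
Every chain has a unique standard word, and it is the first word that carries
the chain.
\end{lemma}

\begin{proof}
Build the word from the top of the chain down, taking $x_{-1}$ to be the least
element of $L_n$. Suppose the pieces of $(w,S_{j+1})$ are known, the zero piece
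only as a set of values. A nonzero piece splits into representatives of blocks
of $x_j$, which must be listed by increasing leading letter. The enriched
blocks of $x_j$ inside the zero piece must be listed by increasing leading
letter, all less than $\infty$, so their normal representatives must be used.
Thus there is exactly one standard word.

Now let $w$ carry the chain, and suppose $i\in S_j-S_{j+1}$ separates pieces
$A$ and $B$ of $(w,S_j)$ with $\ell(A)>\ell(B)$. If $B$ is the zero piece,
multiply the colors in $A$ so that $A$ becomes normal. Otherwise interchange
the subwords $A$ and $B$. The new word still carries the chain. Let $v$ be the
smallest value in $A$ in the first case, and in $A\cup B$ in the second. In the
first case $v$ acquires the color $e$. In the second, either $v$ lies in $B$,
has color $e$ and moves left, or it lies in $A$, has another color and moves
right. In each case $\kappa_v$ decreases and $\kappa_1,\ldots,\kappa_{v-1}$ are
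unchanged. So the first word carrying the chain is standard.
\end{proof}

Every word carrying a chain of $F$ also carries a maximal chain containing it.
Hence:
\begin{itemize}
\item[$(*)$] if $w$ carries a chain but is not standard for it, then the chain
lies in a maximal chain whose standard word precedes $w$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:shell}]
Links in a shellable complex are shellable. For each $D\in\Delta$ order the
facets containing $D$ according to a shelling of $\lk D$.

A maximal chain $c=\{x_0<\cdots<x_m\}$ is determined by its standard word $w$,
a facet $T\supseteq D=\Des(w)$, and an ordering $i_1,\ldots,i_m$ of $T$. Namely,
$x_j=x(w,S_j)$ with $S_j=T-\{i_1,\ldots,i_j\}$. There is a set $R$ with
$D\subseteq R\subseteq T$ such that a face between $D$ and $T$ lies in an earlier
facet containing $D$ exactly when it does not contain $R$.

Define total orders $<_j$ on $S_j$ as follows. Let $<_0$ list $R$ and then
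$T-R$, each in numerical order. To obtain $<_j$ from $<_{j-1}$, delete $i_j$
and move to the front those ascents of $(w,S_j)$ that were not ascents of
$(w,S_{j-1})$, keeping their relative order. The order $<_j$ depends only on
$w,T,i_1,\ldots,i_j$. Order the maximal chains first by $w$, then by $T$, and
then lexicographically by $(i_1,\ldots,i_m)$, comparing the entries $i_{j+1}$
in the order $<_j$.

For $j<m$, call $x_j$ \emph{removable} if $c-\{x_j\}$ lies in an earlier maximal
chain. We establish three facts.

(i) \emph{If $x_0$ is not removable, then $i_1\notin R$.} If $i_1\in D$, apply
$(*)$ to $c-\{x_0\}$. If $i_1\in R-D$, then $S_1$ lies in an earlier facet
$T'\supseteq D$. Extend $c-\{x_0\}$ down to $x(w,T')$ along a chain carried by
$w$. By Lemma~\ref{lem:standard} the resulting maximal chain precedes $c$.

(ii) \emph{If $0<j<m$ and $x_j$ is not removable, then $i_{j+1}$ is an ascent of
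$(w,S_{j-1})$ and $i_j<_{j-1}i_{j+1}$.} If the first assertion fails, apply
$(*)$ to $c-\{x_j\}$. If the second fails, interchange $i_j$ and $i_{j+1}$. The
new chain is carried by $w$, so it either has an earlier standard word or has
the same $w$ and $T$. In both cases it precedes $c$.

(iii) \emph{If $p<q$ and none of $x_{p+1},\ldots,x_{q-1}$ is removable, then
$i_{p+1},\ldots,i_q$ are ascents of $(w,S_p)$ and $i_{p+1}<_p\cdots<_pi_q$.} We
know that $i_{p+1}$ is an ascent, which settles $q=p+1$. Otherwise, by induction
on $q-p$, the cuts $i_{p+2},\ldots,i_q$ are ascents of $(w,S_{p+1})$ and increase
in $<_{p+1}$. By (ii), $i_{p+2}$ was not moved to the front when $<_{p+1}$ was
formed. Therefore none of the later cuts was moved. So they are all ascents of
$(w,S_p)$ and increase in $<_p$. Finally $i_{p+1}<_pi_{p+2}$ by (ii).

Let $f\subseteq c$ contain all the removable elements. We must show that no
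earlier maximal chain contains $f$. Let $x_a$ be the least element of $f$. If
$a>0$, then (i) and (iii) show that none of $i_1,\ldots,i_a$ lies in $R$. So in
all cases $S_a\supseteq R\supseteq D$. Together with (iii), applied between
consecutive elements of $f$, this shows that $w$ is standard for $f$.

Suppose a maximal chain $c'\supseteq f$ precedes $c$. Its standard word carries
$f$, so it equals $w$. Its facet contains $S_a\supseteq R$, so it equals $T$.
Let its ordering first differ from that of $c$ in the entry $i'_{p+1}$, and let
$x_q$ be the least element of $f$ with $q>p$. Both chains pass through $x_p$ and
$x_q$, so $i'_{p+1}\in\{i_{p+2},\ldots,i_q\}$. By (iii) we have
$i_{p+1}<_pi'_{p+1}$, a contradiction.
\end{proof}

The submultisets of a partition form a product of chains, which is
shellable~\cite{Bjorner}. So Example~\ref{ex:main}(b) yields the next result.
For trivial $G$ it is the shellability conjectured in~\cite{ER2}.

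\begin{corollary}
For every $G$, the filter generated by a type $(\lambda;b)$ with $\lambda$ a
knapsack partition is shellable.
\end{corollary}

In contrast to Corollary~\ref{cor:CM}, Theorem~\ref{thm:shell} has no converse.

\begin{proposition}\label{prop:converse}
If $\sd\Delta$ and the links of all nonempty faces of $\Delta$ are shellable,
then $F$ is shellable. Consequently, for every $G$ there is a shellable
invariant filter whose complex $\Delta$ is not shellable.
\end{proposition}

\begin{proof}
In the preceding proof a shelling of $\Delta$ itself is used only for the
chains whose standard word is the identity. These come first. They are all the
maximal chains carried by the identity, so they generate a cone over
$\sd\Delta$. Order them by any shelling of $\sd\Delta$ and leave the rest of the
proof unchanged.

There is a triangulated $3$-sphere whose barycentric subdivision is not
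shellable~\cite{EHach}. Every PL sphere, and so every triangulated $3$-sphere,
becomes shellable after finitely many barycentric subdivisions~\cite{AB}. Hence
for some $3$-sphere $\Gamma$ the complex $\sd\Gamma$ is not shellable while
$\sd\sd\Gamma$ is. Realize $\Delta=\sd\Gamma$ by Example~\ref{ex:main}(c). The
links of its nonempty faces are spheres of dimension at most $2$, which are
shellable.
\end{proof}

\section{$EL$-labeling}
\label{sec:EL}

For $D_m^{(r,k)}$ the shelling can be chosen to come from an edge labeling. We
modify the labeling of Wachs~\cite{Wachs}, used in~\cite{ER} for $s=1$, to
account for the colors.

Let $n=rm+k$. In this section the zero block counts as a block and contains an
extra value $n+1$. Minima and maxima refer to values. Two blocks are
\emph{interleaved} if neither lies entirely below the other. An enriched block
is \emph{plain} if it has a representative with all colors $e$. If a cover
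$x\prec y$ merges blocks $A$ and $B$ with $\max A<\max B$, set
\[
 \lambda(x,y)=
 \begin{cases}
  -n-\max A&\text{if $B$ is the zero block and $A$ is not plain,}\\
  -\max A&\text{otherwise, if $A$ and $B$ are interleaved,}\\
  \max B&\text{in the remaining cases.}
 \end{cases}
\]
Let $\epsilon=1$ if the merged block is an enriched block that is not plain,
and $\epsilon=0$ otherwise. Label the cover by
$(\lambda(x,y),-\rho(x),\epsilon)$, where $\rho$ is the rank function. Order the
atoms by the sum of the maxima of their enriched blocks, then by the number of
enriched blocks that are not plain, and break ties arbitrarily. Label the edge
from $\hz$ to the $i$th atom by $(0,i,0)$. Labels are compared
lexicographically, so a chain is increasing exactly when the first coordinates
strictly increase.

\begin{theorem}
This is an $EL$-labeling of $D_m^{(r,k)}\cup\{\hz\}$, for all $G$, $r$ and $k$.
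\end{theorem}

\begin{proof}
First consider an interval $[x,y]$ with $x\ne\hz$, and let $Z$ be the zero block
of $y$. We show that there is a unique step from $x$ with the least label, that
every increasing chain begins with it, and that the least step after it has a
larger $\lambda$. By induction this gives a unique increasing chain, and it is
lexicographically first.

\emph{Case 1: some enriched block of $x$ inside $Z$ is not plain.} Let $A$ be
the one with the largest maximum. The least step absorbs $A$ into the zero
block. Every chain eventually absorbs a block containing $A$, with
$\lambda\le-n-\max A$. So an increasing chain begins with the least step. All
steps available after it have a larger $\lambda$.

In the other two cases every first step has $\lambda\ge-n$. A chain that
creates an enriched block inside $Z$ that is not plain has $\lambda<-n$ later,
and so is not increasing. Two given blocks of $x$ can be merged in only one way
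within $[x,y]$, unless both are enriched blocks inside $Z$. In that event exactly
one merge has $\epsilon=0$. It therefore suffices to identify the pair to be
merged.

\emph{Case 2: Case 1 fails, and two blocks of $x$ in one block of $y$ are
interleaved.} Choose such a pair with $\min B<\max A<\max B$ and $a=\max A$ as
large as possible. The block $B$ is unique, since two candidates would be
interleaved with each other and contradict the choice of $a$. So the least step
merges $A$ and $B$, with $\lambda=-a$. In any chain, the step that first brings
$A$ and $B$ together has $\lambda\le-a$. So an increasing chain begins with the
least step. Afterwards $a$ is not the maximum of a block. A block with maximum
greater than $a$ that is interleaved with $A\cup B$ was already interleaved with
$B$. Thus the next step has $\lambda>-a$.

\emph{Case 3: neither case holds.} Every first step has $\lambda>0$. Let $M$ be
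the set of maxima of those blocks of $x$ that are not the lowest in their block
of $y$. Every positive $\lambda$ in $[x,y]$ lies in $M$, and $|M|$ is the length
of the interval. An increasing chain therefore begins with $\lambda=\min M$.
This is the least step, which merges the two lowest blocks in one block of $y$.
After it we are again in Case~3, with $\min M$ removed from $M$.

Finally consider $[\hz,y]$, where $y$ is not an atom. An increasing chain passes
through an atom $x$ if and only if $[x,y]$ is in Case~3. There is exactly one
such atom. It cuts each block of $y$ into consecutive runs of $r$ values, leaves
the top $k+1$ values of $Z$ as its zero block, and is plain inside $Z$. For any
atom below $y$, the $j$th smallest maximum of an enriched block inside a given
block of $y$ is at least the $rj$th value of that block. Equality for all $j$
forces consecutive runs. So $x$ is the first atom below $y$.
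\end{proof}

\section{The action of the wreath product}
\label{sec:action}

Homology now has complex coefficients. Let $p_i(g)$ be indeterminates of degree
$i$ that depend only on the conjugacy class of $g$. As in~\cite{Henderson}, the
character of a $G\wr\Sn_n$-module $M$ is encoded by
\[
 \ch M=\frac1{s^nn!}\sum_{\gamma\in G\wr\Sn_n}\tr(\gamma,M)\prod p_i(g),
\]
with one factor $p_i(g)$ for each cycle of $\gamma$ of length $i$ and cycle
product $g$. Define $h_n(g)$ and $\bar h_n$, homogeneous of degree $n$, by
\[
 \sum_{n\ge0}h_n(g)=\exp\sum_{i\ge1}\frac{p_i(g^i)}{i},\qquad
 \sum_{n\ge0}\bar h_n=\exp\sum_{i\ge1}\sum_{g\in G}\frac{p_i(g)}{si}.
\]
For a composition $c=(c_1,\ldots,c_m)$, the ribbon function is
$R_c(g)=\sum(-1)^{m-l}h_{d_1}(g)\cdots h_{d_l}(g)$, summed over the coarsenings
$(d_1,\ldots,d_l)$ of $c$. For $S\subseteq[n]$ with $c(S)=(c_1,\ldots,c_m;b)$ put
\[
 \alpha_S=h_{c_1}(e)\cdots h_{c_m}(e)\,\bar h_b,\qquad
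 \beta_S=\sum_{T\subseteq S}(-1)^{|S-T|}\alpha_T .
\]
Introduce further indeterminates $y_{j,i}$ for $i,j\ge1$ and $z_b$ for $b\ge0$.
Let $\psi_d$ be the substitution $p_i(g)\mapsto p_{di}(g)$,
$y_{j,i}\mapsto y_{j,di}$. Define
\begin{align*}
 \cA(g)&=\sum_cR_c(g)\,y_{c_1,1}\cdots y_{c_m,1},&
 \cB&=\sum_{n\ge0}\sum_{S\subseteq[n]}\beta_S\,y_{c_1,1}\cdots y_{c_m,1}\,z_b,\\
 \cL(g)&=\sum_{d\ge1}\frac{\mu(d)}d\,\psi_d\log\cA(g^d),&
 \cH&=\frac{\cB}{\cA(e)}\,\exp\sum_{i\ge1}\sum_{g\in G}\frac{\psi_i\cL(g)}{si},
\end{align*}
where the empty composition contributes $1$ to $\cA(g)$, and $\mu(d)$ is the
number-theoretic M\"obius function. These series do not depend on $F$. A
subscript $n$ denotes the part of degree $n$ in the $p_i(g)$.

The monomials in $y$ and $z$ that occur in $\cH_n$ have the form
$z_b\,y_{j_1,i_1}\cdots y_{j_l,i_l}$ with $b+\sum_ai_aj_a=n$. Given one, let
$c(S)$ consist of $i_1$ parts equal to $j_1$, then $i_2$ parts equal to $j_2$,
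and so on, followed by $b$. Let $\theta\in\Sn_{|S|}$ rotate each of these $l$
groups of parts cyclically. Translating the corresponding intervals of $[n]$
makes $\theta$ an automorphism of $\lk S$. Set
\begin{equation}\label{eq:ev}
 \langle z_b\,y_{j_1,i_1}\cdots y_{j_l,i_l}\rangle_F
 =\sgn(\theta)\sum_q(-t)^{q+|S|+1}\tr\bigl(\theta,\rH_q(\lk S)\bigr),
\end{equation}
or $0$ if $S\notin\Delta$. Extend this linearly over the polynomials in the
$p_i(g)$.

\begin{theorem}\label{thm:char}
\begin{itemize}
\item[(a)] For every invariant filter $F$ of $L_n$,
\[
 \sum_q(-t)^{q+1}\ch\rH_q(\overline F)=\langle\cH_n\rangle_F .
\]
\item[(b)] Let $G$ be trivial and let $F'$ be a nonempty $\Sn_n$-invariant
filter of $\Pi_n$. Regard its members as elements of $L_n$ with empty zero
block, and let $F$ be the filter they generate. As $\Sn_n$-modules,
\[
 \sum_q(-t)^{q+2}\ch\rH_q(F'-\{\ho\})=\langle z_0\,\cL(e)_n\rangle_F .
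\]
\end{itemize}
\end{theorem}

The proof is a plethystic inversion in the manner of Sundaram~\cite{Sundaram}
and Henderson~\cite{Henderson}. We perform it on chain complexes that remember
types, so that no homological degrees cancel.

\begin{proof}
\emph{Step 1: typed complexes.} Order types as their orbits are ordered in the
Dowling lattices, and add them by
$(\lambda;b)+(\lambda';b')=(\lambda\cup\lambda';b+b')$. A \emph{typed complex}
is a finite-dimensional chain complex with a decomposition
$X=\bigoplus_\tau X_\tau$ of graded vector spaces, indexed by types, such that
the boundary weakly raises types. Each filter $\Phi$ of types gives a subcomplex
$X_\Phi$. An \emph{equivalence} is a chain map that weakly raises types and is a
quasi-isomorphism on every $X_\Phi$, or equivalently on the associated graded
complexes. We write $X\sim X'$ for complexes joined by a sequence of
equivalences, and $X[j]$ for a shift of degrees by $j$.

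With type-preserving chain maps and the Koszul sign rule, typed complexes form
a $\CC$-linear abelian tensor category. The Grothendieck ring of such a
category, with relations $[X\oplus X']=[X]+[X']$, is a special
$\lambda$-ring~\cite[Section~4]{Heinloth}. Thus the Adams operations
\[
 \psi_i[X]=\sum_{\nu\vdash i}\chi^\nu(\text{$i$-cycle})\,[S_\nu X],
\]
where $S_\nu$ is the Schur functor, are ring homomorphisms with
$\psi_i\psi_j=\psi_{ij}$. Tensor products and Schur functors preserve
equivalences, by the K\"unneth formula on associated graded complexes. So the
$\psi_i$ descend to the quotient ring in which equivalent complexes are
identified. Let $\cK$ be this quotient, tensored with $\CC$ and completed by the
total size $n$. If $\Phi$ is the set of types in $F$, then
$\langle X\rangle_F=\sum_q(-t)^q\dim H_q(X_\Phi)$ defines a linear map on $\cK$.

For $S\subseteq[n]$ let $E_S$ have as basis the sets $T$ with
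$S\subseteq T\subseteq[n]$, placed in degree $|T|$ and typed by $c(T)$. Its
boundary is the simplicial one, with the terms not containing $S$ dropped. Let
$Y_j$ be $E_{\{j\}}$ on the ground set $[j]$, and $Y'_b$ be $E_\emptyset$ on $[b]$.
Then
\[
 E_S=Y_{c_1}\otimes\cdots\otimes Y_{c_m}\otimes Y'_b .
\]
Substitute $y_{j,i}=\psi_i[Y_j]$ and $z_b=[Y'_b]$. By the formula for $\psi_i$,
the value of $\langle\cdot\rangle_F$ on a monomial is the graded trace of
$\theta$ on the homology of $(E_S)_\Phi$. This complex is the augmented chain
complex of $\lk S$, shifted by $|S|+1$ and twisted by the orientation of $S$.
So the value agrees with~\eqref{eq:ev}.

To record characters, let $W=\bigoplus_\chi V_\chi\otimes U_\chi$, where $V_\chi$
runs over the irreducible $G$-modules and the $U_\chi$ are vector spaces of
large dimension. Let $\xi$ be a generic element of a maximal torus of
$\prod GL(U_\chi)$, and set $p_i(g)=\tr(g\xi^i,W)$. Any finitely many of these
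are algebraically independent once the dimensions are large enough. For a
$G\wr\Sn_n$-module $M$, the trace of $\xi$ on
$M(W)=(M\otimes W^{\otimes n})^{G\wr\Sn_n}$ is $\ch M$.

If $G$ and the torus act on a typed complex $X$, let $[X](g)$ be the sum of the
classes of the joint eigenspaces of $g$ and the torus, each multiplied by the
eigenvalue of $g\xi$. We write $[X]$ for $[X](e)$. Extend $\psi_i$ linearly over
$\CC$ and by $\xi\mapsto\xi^i$. Then
\begin{equation}\label{eq:sym}
 [\Sym X](g)=\exp\sum_{i\ge1}\frac{\psi_i\bigl([X](g^i)\bigr)}i .
\end{equation}

\emph{Step 2: ordered partitions.} Let $O_n$ be spanned by the chains of
nonempty colored sets, including the empty chain. The degree of a chain is its
number of members, and the boundary is simplicial. The chain $\sigma(w,T)$ has
\emph{support} $x(w,T)$ and is typed by it. Let $M_T$ be the span of the chains
with set of sizes $T$.

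We use a decomposition of the kind found by Solomon~\cite{Solomon}. View $M_T^*$
as a space of functions on colored permutations. Each chain with set of sizes
$T$ is $\sigma(w,T)$ for a unique $w$ with $\Des(w)\subseteq T$, and $w$ is the
lexicographically first word having that chain of prefixes. By triangularity,
the indicator functions of the chains $\sigma(w,\Des(w))$ with
$\Des(w)\subseteq T$ form a basis of $M_T^*$. Choose an invariant complement
$N_S^*$ to $\sum_{T\subsetneq S}M_T^*$ in $M_S^*$. Counting dimensions gives
$M_T^*=\bigoplus_{S\subseteq T}N_S^*$. Dualizing, we obtain
\[
 O_n\cong\bigoplus_{S\subseteq[n]}N_S\otimes E_S .
\]
Since $M_S(W)=\Sym^{c_1}W\otimes\cdots\otimes\Sym^{c_m}W\otimes\Sym^b(W^G)$, we
have $\ch N_S=\beta_S$. Hence $[O(W)]=\cB$, where $O(W)=\bigoplus_nO_n(W)$.

For the trivial group, let $O'_n$ be the quotient of $O_n$ spanned by the chains
containing $[n]$, that is, by the ordered set partitions. Let $O'_0=\CC$. Here
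$N_S=0$ when $n\in S$, so $O'_n\cong\bigoplus_{S\subseteq[n-1]}N_S\otimes
E_{S\cup\{n\}}$ for $n\geq1$. Let $G$ act diagonally on
$O'(W)=\bigoplus_n(O'_n\otimes W^{\otimes n})^{\Sn_n}$. Then $[O'(W)](g)=\cA(g)$.

\emph{Step 3: splitting by support.} For $x$ in $L_n$ or $\Pi_n$, let $C(x)$ be
spanned by the chains $x_0<\cdots<x_j=x$ of that lattice, placed in degree $j$
and typed by $x_0$. The boundary omits any element but the last. Write $C_n$ and
$C'_n$ for $C(\ho)$ in $L_n$ and $\Pi_n$. Then
$H_{q+1}((C_n)_\Phi)=\rH_q(\overline F)$, and similarly for $C'_n$ and $F'$.

Let $O_{\ge x}\subseteq O_n$ be spanned by the chains with support at least $x$.
It is the shifted chain complex of the barycentric subdivision of a join,
namely the join of the sets of representatives of the enriched blocks $B$ of
$x$. Its homology is therefore $H_x=\bigotimes_B\widetilde R_B[1]$, where
$\widetilde R_B$ is the reduced permutation space on the representatives of
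$B$. This lies in the top degree, which is spanned by the chains with support
exactly $x$. We claim that, equivariantly,
\begin{equation}\label{eq:split}
 O_n\sim\bigoplus_{x\in L_n}C(x)\otimes H_x .
\end{equation}

This is the splitting argument used for subspace arrangements in~\cite{SW}.
Form the total complex $X=\bigoplus_{x_0<\cdots<x_j}O_{\ge x_j}[j]$, typed by
$x_0$, in which omitting $x_j$ uses the inclusion
$O_{\ge x_j}\subseteq O_{\ge x_{j-1}}$. Summing the terms with $j=0$ gives a chain
map $X\to O_n$. Restrict it to a filter of types and filter by the support $y$
of the coefficient. Each graded piece is the augmentation of the chain complex
of a poset with maximum $y$, tensored with the span of the chains of support
$y$. So the map is an equivalence.

Next choose projections $O_{\ge x}\to H_x$ that vanish outside the top degree,
compatibly with the group action. They are quasi-isomorphisms and vanish on
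$O_{\ge y}$ for $y>x$. They thus define a chain map from $X$ to the right side
of~\eqref{eq:split}. Filtering by $j$ shows that it is an equivalence, which
proves the claim.

The same argument applies to $O'_n$ and $\Pi_n$. There $O'_{\ge x}$ is the
shifted chain complex of the Coxeter complex on the blocks of $x$, so
$H_x=\bigotimes_B\CC[1]$.

\emph{Step 4: inversion.} The elements below $x$ form a product of lattices.
The Eilenberg--Zilber shuffle map is therefore an equivalence from the tensor
product of the complexes $C(\ho)$ of the factors to $C(x)$. It respects
permutations of the factors. Put
\[
 P=\bigoplus_{n\ge1}(C'_n[1]\otimes W^{\otimes n})^{\Sn_n},\qquad
 C(W)=\bigoplus_{n\ge0}C_n(W),
\]
and write the regular representation of $G$ as $\CC\oplus\widetilde R$. The
stabilizer of an enriched block on $[n]$ is conjugate to $G\times\Sn_n$, with $G$
acting regularly on its representatives. So Step~3 gives
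\[
 O'(W)\sim\Sym P,\qquad
 O(W)\sim C(W)\otimes\Sym\bigl((\widetilde R\otimes P)^G\bigr).
\]
The first equivalence, equation~\eqref{eq:sym} and M\"obius inversion give
$[P](g)=\cL(g)$. This proves (b). As $(\CC[G]\otimes P)^G\cong P$, the class of
$(\widetilde R\otimes P)^G$ is $\cL(e)-\frac1s\sum_g\cL(g)$. The second
equivalence now reads
\[
 \cB=[C(W)]\cdot\cA(e)\cdot
 \exp\Bigl(-\sum_{i\ge1}\sum_{g\in G}\frac{\psi_i\cL(g)}{si}\Bigr).
\]
Hence $[C(W)]=\cH$. Applying $\langle\cdot\rangle_F$ proves (a).
\end{proof}

Under the semigroup condition of~\cite[Corollary~4.3]{ER}, the evaluation
becomes a substitution. For Dowling lattices this refines that generating
function from M\"obius numbers to the individual homology representations.

\begin{corollary}
Let $I$ be a semigroup of positive integers and $J$ a set of nonnegative
integers with $I+J\subseteq J$. For $n\in J$ let $F_n$ consist of the elements
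of $L_n$ with enriched block sizes in $I$ and zero block size in $J$. Let
$\Lambda=\CC[I\cup\{0\}]$ be the graded semigroup algebra. Then
$\sum_{n\in J}\sum_q(-t)^{q+1}\ch\rH_q(\overline{F_n})$ is obtained from $\cH$ by
setting
\[
 y_{j,i}=\sum_q(-1)^qt^{iq}\dim\Tor_q^\Lambda(\CC,\CC)_j,\qquad
 z_b=\sum_q(-t)^q\dim\Tor_q^\Lambda(\CC,\CC[J])_b .
\]
\end{corollary}

\begin{proof}
The conditions on block sizes apply to each tensor factor of $E_S$ separately.
The resulting subcomplexes of $Y_j$ and $Y'_b$ are graded components of the
normalized bar complexes computing these $\Tor$ groups. Apply the K\"unneth
formula, noting that an $i$-cycle has trace $(-1)^{q(i-1)}\dim M$ on
$M^{\otimes i}$ when $M$ is concentrated in degree $q$.
\end{proof}

For $D_m^{(r,k)}$ the algebra is a polynomial ring in one variable and the
module is free of rank one. Thus $y_{r,i}=-t^i$, $z_k=1$, and all other
variables vanish. At $t=1$ we have $\cA(g)=1/\sum_mh_{rm}(g)$ and
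$\cB=\cA(e)\sum_m\bar h_{rm+k}$. Therefore
\[
 \sum_{m\ge0}(-1)^m\ch\rH_{m-1}\bigl(D_m^{(r,k)}-\{\ho\}\bigr)
 =\Bigl(\sum_{m\ge0}\bar h_{rm+k}\Bigr)
 \prod_{i,d\ge1}\prod_{g\in G}
 \psi_{id}\Bigl(\sum_{m\ge0}h_{rm}(g^d)\Bigr)^{-\mu(d)/(sid)} .
\]
For $k<r$ this is Henderson's formula~\cite{Henderson}.

\section{Concluding remarks}

By Example~\ref{ex:main}(c) and Theorem~\ref{thm:homotopy}, every finite
simplicial complex occurs, up to homotopy, as a wedge summand of some
$\overline F$. So for a general filter one cannot expect a description of the
homotopy type that avoids the topology of $\Delta$.

We do not have an exact criterion for shellability.
Proposition~\ref{prop:converse} gives a sufficient condition, and
Corollary~\ref{cor:CM} gives a necessary one for pure filters. Is the
shellability of $\sd\Delta$ alone sufficient? Which invariant filters are
$EL$-shellable?

The formula in Theorem~\ref{thm:char} involves signs. Is there a rule, perhaps
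in terms of admissible permutations, for the multiplicities of the irreducible
characters in the homology of $D_m^{(r,k)}$? Finally, our arguments use the
blocks of the Dowling lattice and do not apply to an arbitrary exponential
Dowling structure in the sense of~\cite{ER}. It would be interesting to know
which of those structures have a decomposition like that of
Theorem~\ref{thm:homotopy}.

\end{document}
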